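\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{The Sets of Bristles Which Generate the Preinjective Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bristle is an indecomposable module of length $2$. For the $n$-Kronecker quiver with
$n\ge3$, Ringel found a set of $n+2$ bristles which generates all preinjective modules, and
also $\tau^tM$ for every module $M$ and large $t$. We show that a set of bristles has these
properties if and only if it has at least $n+2$ elements and is connected as a configuration of
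points in $\mathbb P^{n-1}$. For each such finite set we find the exact bound for $t$ in terms
of the length of $M$, and the dimension vectors of the saturated modules which it generates.
The classification extends to all wild quivers. We also show that, outside finitely many
Coxeter orbits of dimension vectors, a general regular Kronecker module generates all
preinjective modules.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $k$ be a field and $Q$ a finite acyclic quiver. All modules are finite-dimensional
$kQ$-modules, $|M|$ is the length of $M$, and $\tau$ is the Auslander--Reiten translation.
We use the terminology of Ringel \cite{R}. A {\it bristle} is an indecomposable module of length
$2$, and $\cB$ is the set of bristles up to isomorphism. A subset $\cS\subseteq\cB$
{\it generates} $M$ if some direct sum of members of $\cS$ maps onto $M$. We call $M$
{\it saturated} if $\Ext^1(B,M)=0$ for all $B\in\cB$. We write $\cG(\cS)$ for the class of
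saturated modules which are generated by $\cS$.

\subsection{}
Unless stated otherwise, $Q$ is the Kronecker quiver $K(n)$, with $n\ge3$ arrows $1\to2$.
Let $V$ be the vector space with the arrows as a basis. A non-zero $\lambda\in V^*$ defines the
bristle $B(\lambda)=(k,k)$ on which $\alpha\in V$ acts by $\lambda(\alpha)$. This identifies
$\cB$ with $\mathbb P(V^*)=\mathbb P^{n-1}$. The {\it rank} $\rk\cS$ of a set of bristles is the
dimension of the subspace of $V^*$ which it spans. The indecomposable preinjective modules are
denoted by $I_0,I_1,I_2,\dots$, in order of increasing length.

The main theorem of \cite{R} concerns the set
\[
 \cB_0=\{e_{n-1},\ e_n,\ e_1+e_2,\ \dots,\ e_{n-1}+e_n,\ e_n+e_1\},
\]
where $e_1,\dots,e_n$ is the basis dual to the arrows. It says that $\cG(\cB_0)$ contains the
preinjective modules, and that for every $M$ there is a number $t(M)$ with
$\tau^tM\in\cG(\cB_0)$ for $t\ge t(M)$. It is also shown there that $n+1$ bristles never generate
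$I_3$. We know of no later strengthening of these results.

\subsection{}
Call $\cS$ {\it connected} if there is no decomposition $V^*=L\oplus L'$ into non-zero subspaces
with $\cS\subseteq\mathbb P(L)\cup\mathbb P(L')$. Equivalently, $\cS$ spans $V^*$ and its matroid
is connected.
\medskip

{\bf Main Theorem.} {\it Let $n\ge3$. For a set $\cS$ of bristles the following are equivalent.}
\begin{enumerate}
\item[(i)] {\it $\cS$ is connected and has at least $n+2$ elements.}
\item[(ii)] {\it $\cS$ generates $I_3$.}
\item[(iii)] {\it $\cG(\cS)$ contains all preinjective modules.}
\item[(iv)] {\it For every module $M$, we have $\tau^tM\in\cG(\cS)$ for all large $t$.}
\item[(v)] {\it $\cG(\cS)$ contains a non-zero regular module.}
\end{enumerate}
\medskip

A projective frame ($n+1$ points, any $n$ of them independent) is connected. So a frame together
with any further bristle satisfies (i). The set $\cB_0$ is of this form, the further bristle being
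$e_{n-1}+e_n$. By duality, (i) also characterizes the sets which cogenerate all preprojective
modules.

\subsection{}
Next we make (iv) sharp. Let $\rho>1$ be the larger root of $x^2-nx+1$, and put
$c_j=|I_j|=(\rho^{j+1}-\rho^{-j})/(\rho-1)$. For a finite set $\cS$ satisfying (i), let $p(\cS)$
be the largest number of blocks in a partition $\cS=\cT_1\sqcup\dots\sqcup\cT_p$ with
$\sum_j\rk\cT_j\le n+1$. We will see that $2\le p(\cS)\le n$.
\medskip

{\bf Theorem A.} {\it Let $\cS$ be a finite set satisfying {\rm(i)}, and let $t\ge2$. The smallest
length of a module $M$ with $\tau^tM\notin\cG(\cS)$ is
\[
 \ell_\cS(t)=\begin{cases}
 2c_{2t-2}-(n+1)c_{2t-3}&\text{if $|\cS|=n+2$ and $p(\cS)=2$,}\\
 c_{2t-2}-(p(\cS)-1)\,c_{2t-3}&\text{otherwise.}
 \end{cases}
\]
In particular $\rho^{2t-4}<\ell_\cS(t)<\rho^{2t-1}$.}
\medskip

Thus $t(M)=2+\frac12\log_\rho|M|$ works for all $M\ne0$ and all $\cS$ satisfying (i), and this is
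optimal up to an additive constant. The three bristles $e_{n-1},e_n,e_{n-1}+e_n$ are collinear, so
$p(\cB_0)=n$ and $\cB_0$ has the smallest possible value of $\ell_\cS(t)$. The largest value is
attained by any $n+3$ bristles in linearly general position.

\subsection{}
For a finite set $\cS$ of rank $n$, put
\[
 \mu(\cS)=\max\ \frac1{p-1}\sum_{j=1}^p(n-\rk\cT_j),
\]
the maximum being taken over all partitions of $\cS$ into $p\ge2$ blocks $\cT_j$. A property holds
for a {\it general} module with dimension vector $(a,b)$ if it holds on a dense open subset of the
affine space $\Rep(a,b)$ of such modules.
\medskip

{\bf Theorem B.} {\it Let $k$ be algebraically closed and $\cS$ a finite set of rank $n$. Then
$\cG(\cS)$ contains a module with dimension vector $(a,b)$ if and only if
\[
 a\ge\mu(\cS)\,b\qquad\text{and}\qquad a\ge\min\{nb,\ (n-1)(b+1)\}.
\]
In this case it contains the general module with dimension vector $(a,b)$.}
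\medskip

For $s\ge n$ bristles in linearly general position, $\mu(\cS)=s(n-1)/(s-1)$.

\subsection{}
Call a connected quiver a {\it star} if it has a unique sink $\omega$ and all its other vertices
are sources. For a source $i$, let $n_i$ be the number of arrows $i\to\omega$, and let
$\cS_i\subseteq\mathbb P^{n_i-1}$ consist of the members of $\cS$ with top $S(i)$.
\medskip

{\bf Theorem C.} {\it Let $Q$ be any connected wild acyclic quiver and $\cS$ a set of bristles.
Then {\rm(iii)} and {\rm(iv)} are equivalent. They hold if and only if $Q$ is a star and every
source $i$ satisfies the following conditions.}
\begin{itemize}
\item {\it If $n_i=1$, then $\cS_i$ is not empty.}
\item {\it If $n_i\ge2$, then $\cS_i$ is connected.}
\item {\it If $n_i\ge2$ and at most one arrow of $Q$ does not start in $i$, then
$|\cS_i|\ge n_i+2$.}
\end{itemize}

\subsection{}
Kerner asked in \cite{K1} for a regular module which generates all preinjective modules, and
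proved in \cite{K2} that one exists. The explicit example in \cite{R} is the direct sum of the
members of $\cB_0$, of length $2n+4$. For $K(n)$ this property turns out to be typical. Put
$N(a,b)=nab-a^2-b^2$; the non-zero regular modules have $N>0$.
\medskip

{\bf Theorem D.} {\it Let $k$ be algebraically closed and $N(a,b)>0$.}
\begin{enumerate}
\item[(1)] {\it If a regular module with dimension vector $(a,b)$ generates all preinjective
modules, then $a^2-1<\rho\,(ab-n)$.}
\item[(2)] {\it If this inequality holds and $a\le b$, then a general module with dimension vector
$(a,b)$ generates all preinjective modules.}
\item[(3)] {\it The same conclusion holds whenever $N(a,b)\ge n^2+n-2$.}
\end{enumerate}
{\it The smallest length of a regular module which generates all preinjective modules is
$\lfloor2\sqrt{n+1}\rfloor+1$.}
\medskip

The hypothesis of (3) excludes only finitely many orbits of the Coxeter transformation. For $n=5$
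it cannot be weakened to $N(a,b)\ge n^2+n-3$, and the same example shows that the inequality in
(1) is not always sufficient for the general module; see \ref{example}. We do not settle all the
cases with $a>b$ in the excluded orbits.

\subsection{Outline of the paper}
Section \ref{prelim} fixes notation and reduces generation to the vanishing of $\Ext^1(C,-)$ for
one module $C$. The Main Theorem is proved in section \ref{main} by bounding the submodules of
$C$. The proof does not rely on the main theorem of \cite{R}, and it uses neither covering theory
nor elementary modules. Sections \ref{length}, \ref{dimvec} and \ref{quivers} contain the proofs
of Theorems A, B and C. Theorem D is proved in the appendix.

\section{Preliminaries}\label{prelim}

\subsection{}
For the following facts see \cite[Chapter VIII]{ARS} and \cite{K1}. The Euler form
$\langle(x,y),(a,b)\rangle=xa+yb-nxb$ computes $\dim\Hom-\dim\Ext^1$. With $D$ the $k$-duality,
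\[
 \Ext^1(X,Y)\simeq D\Hom(Y,\tau X)\simeq D\Hom(\tau^{-1}Y,X).
\]
The functor $\tau^{-1}$ is right exact, and it is an autoequivalence of the category of regular
modules. Factor modules of preinjective modules are preinjective. A module has a non-zero
preinjective submodule if and only if it has a non-zero preinjective summand, and dually for
preprojective factor modules. We have $\Ext^1(X,J)=0$ if $J$ is preinjective and $X$ has no
preinjective summand.

The modules $I_0=S(1)$, $I_1$ and $I_3$ have dimension vectors $(1,0)$, $(n,1)$ and
$(n^3-2n,n^2-1)$. The indecomposable preprojective modules $P_0=S(2)$, $P_1=P(1)$, $P_2,\dots$
have lengths $c_0,c_1,c_2,\dots$, and $c_{j+1}=nc_j-c_{j-1}$. If $M$ is indecomposable and not
injective, with dimension vector $(a,b)$, then $\tau^{-1}M$ has dimension vector
\begin{equation}\label{cox}
 (a',b')=(nb-a,\ na'-b).
\end{equation}

\subsection{}\label{defect}
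Note that $n-1<\rho<n-1/n$. For $M$ with dimension vector $(a,b)$ put
\[
 \delta(M)=b-a/\rho,\qquad\varepsilon(M)=a-b/\rho .
\]
Then $N=\rho\,\delta\varepsilon$. The substitution \eqref{cox} multiplies $\delta$ by $\rho^2$ and
$\varepsilon$ by $\rho^{-2}$. We recall the proof of a well-known criterion.
\medskip

{\it An indecomposable module has $\delta<0$ if it is preinjective, and $\delta>0$ otherwise.
Dually, it has $\varepsilon<0$ if it is preprojective, and $\varepsilon>0$ otherwise.}

\begin{proof}
The form $\delta$ is negative on the indecomposable injective modules, hence on their
$\tau$-translates. If $M$ is not preinjective, then for all $t\ge0$ the dimension $b_t$ of
$\tau^{-t}M$ at the sink is at least $1$. Since
$(1-\rho^{-2})b_t=\rho^{2t}\delta(M)+\rho^{-2t-1}\varepsilon(M)$, we get $\delta(M)>0$.
\end{proof}

In particular the bristles are regular, and the preinjective modules are saturated.

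\subsection{}\label{count}
For a subspace $L\subseteq V^*$, let $M_1(L)$ be the kernel of the map
$M_1\to\Hom_k(L^\perp,M_2)$ given by the action of $L^\perp\subseteq V$. The projective resolution
$0\to\lambda^\perp\otimes S(2)\to P(1)\to B(\lambda)\to0$ shows that
\begin{equation}\label{homext}
 \begin{split}
 \Hom(B(\lambda),M)&=M_1(k\lambda),\\
 \Ext^1(B(\lambda),M)&=\operatorname{Cok}\bigl(M_1\to\Hom_k(\lambda^\perp,M_2)\bigr).
 \end{split}
\end{equation}
So a saturated module has no summand $S(2)$, and is generated by $M_1$. The next statement refines
the count used in \cite{R} to exclude $n+1$ bristles.
\medskip

{\it Let $M\in\cG(\cS)$ have dimension vector $(a,b)$. If $L_1,\dots,L_p$ are non-zero subspaces of
$V^*$ with $\cS\subseteq\bigcup_j\mathbb P(L_j)$, then $(p-1)\,a\ge b\sum_j\codim L_j$.}

\begin{proof}
Choose $0\ne\lambda\in L_j$. Since $L_j^\perp\subseteq\lambda^\perp$ and $M$ is saturated, the map
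$M_1\to\Hom_k(L_j^\perp,M_2)$ is onto. Thus $\dim M_1(L_j)=a-b\codim L_j$. As $\cS$ generates $M$,
we have $M_1=\sum_jM_1(L_j)$. Now compare dimensions.
\end{proof}

\subsection{}\label{test}
The following construction is familiar from tilting theory. Let $X\ne0$ be a module without
preinjective summands. Let
\[
 0\to P(1)\xrightarrow{\,u\,}X'\to C\to0
\]
be exact, where $X'=X^r$ for some $r$ and every map $P(1)\to X$ factors through $u$. The
{\it trace} of $X$ in $M$ is the sum of the images of all maps $X\to M$.
\medskip

{\it We have $\Ext^1(C,M)=0$ if and only if $\Ext^1(X,M)=0$ and the trace of $X$ in $M$ contains
$M_1$. The module $X$ generates all preinjective modules if and only if $C$ has no preinjective
summand.}

\begin{proof}
Consider the exact sequence
\[
 \Hom(X',M)\to\Hom(P(1),M)=M_1\to\Ext^1(C,M)\to\Ext^1(X',M)\to0 .
\]
By the factorization property, the image of the first map is the part of the trace at the vertex
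$1$. This gives the first assertion. Hence a preinjective module $J$ is generated by $X$ if and
only if $\Ext^1(C,J)=0$. An indecomposable preinjective module is either injective or of the form
$\tau J$ with $J$ preinjective, and $\Ext^1(C,\tau J)\simeq D\Hom(J,C)$. This gives the second
assertion.
\end{proof}

\section{Proof of the main theorem}\label{main}

\subsection{}\label{CS}
In \ref{CS}, \ref{key} and \ref{finite} we allow $n\ge2$. Let $\cS$ be a finite set of rank $n$
with $s$ elements, and fix a representative $\lambda\in V^*$ for each element. We regard $V$ as a
subspace of the algebra $k^\cS$ of functions on $\cS$, by $\alpha\mapsto(\lambda\mapsto\lambda(\alpha))$.
The module $X=\bigoplus_{\lambda\in\cS}B(\lambda)$ is then $(k^\cS,k^\cS)$, with $V$ acting by
multiplication. The constant function $1$ generates a submodule $(k,V)\simeq P(1)$, and every map
from this submodule to $X$ extends to $X$. So \ref{test} applies to
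\[
 C=C(\cS)=(k^\cS/k,\ k^\cS/V),
\]
which has dimension vector $(s-1,s-n)$. (The same tensor defines the Steiner resolution of the
logarithmic sheaf of the hyperplane arrangement $\cS$, see \cite{D}.) By \ref{count} and
\ref{test},
\begin{equation}\label{member}
 M\in\cG(\cS)\iff\Ext^1(Y,M)=0\ \text{ for $Y=C$ and for all $Y\in\cB$.}
\end{equation}
The submodules of $C$ correspond to the pairs $(W,Z)$ of subspaces of $k^\cS$ with $1\in W$ and
$VW\subseteq Z$. The dimension vector of such a submodule is $(\dim W-1,\dim Z-n)$.

\subsection{Lemma}\label{key}
\begin{enumerate}
\item[(1)] {\it $\cS$ is connected if and only if $S(1)$ is not a submodule of $C$, that is, if and
only if $Vw\subseteq V$ holds only for constant functions $w$.}
\item[(2)] {\it If a submodule $U$ of $C$ has dimension vector $(u_1,u_2)$, then
$u_1\le u_2+n-1$, with equality only for $U=C$.}
\end{enumerate}

\begin{proof}
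(1) If $Vw\subseteq V$, multiplication by $w$ is an endomorphism of $V$. Its transpose has each
$\lambda\in\cS$ as an eigenvector, with eigenvalue $w(\lambda)$. Since $\cS$ spans $V^*$, the
transpose is diagonalizable. If $w$ is not constant, one eigenspace and the sum of the others show
that $\cS$ is not connected. Conversely, let $V^*=L\oplus L'$ with
$\cS\subseteq\mathbb P(L)\cup\mathbb P(L')$ and $L,L'\ne0$. Then the characteristic function $w$ of
$\cS\cap\mathbb P(L)$ is not constant and satisfies $Vw\subseteq V$.

(2) Let $\widetilde U=(W,Z)\subseteq X$ be the preimage of $U$. Intersect it with the partial sums
of $\bigoplus B(\lambda)$. This gives a filtration with one factor for each $\lambda\in\cS$, and
this factor is $0$, $S(2)$ or $B(\lambda)$. Hence $\dim W\le\dim Z$, which is the inequality.

In case of equality no factor is $S(2)$. Since $1\in W$, the module $\widetilde U$ has a non-zero
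map to each $B(\lambda)$ with $\lambda\in\cS$. There are no non-zero maps between non-isomorphic
bristles, so each $B(\lambda)$ occurs as a factor. Thus $\widetilde U=X$.
\end{proof}

\subsection{}\label{finite}
{\it Every connected set has a finite connected subset.}

\begin{proof}
Let $A(\cS)$ be the algebra of endomorphisms $g$ of $V^*$ with $g\lambda\in k\lambda$ for all
$\lambda\in\cS$. The set $\cS$ is connected if and only if $0$ and $1$ are the only idempotents of
$A(\cS)$. For reasons of dimension, $A(\cS)=A(\cS')$ for some finite subset $\cS'$.
\end{proof}

\subsection{}\label{regular}
{\it If $\cS$ is finite and satisfies {\rm(i)}, then $C$ is regular.}

\begin{proof}
As a factor module of $X$, it has no preprojective summand. Suppose that $U$ is an indecomposable
preinjective submodule. Then $u_2\ge1$ by \ref{key}(1), and $u_1>\rho u_2>(n-1)u_2$ by
\ref{defect}. If $u_2\ge2$, then $(n-1)u_2\ge u_2+n-1$ because $n\ge3$, and this contradicts
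\ref{key}(2). So $u_2=1$, and \ref{key}(2) gives $u_1=n$ and $U=C$. But then $s=n+1$, contrary to
(i).
\end{proof}

\subsection{}\label{factor}
{\it Let $\cS$ be finite and satisfy {\rm(i)}, let $M$ be regular and $t\ge1$. Then
$\tau^tM\notin\cG(\cS)$ if and only if $M$ has a factor module $\tau^{1-t}U$, where $U$ is a
bristle or a non-zero regular submodule of $C$.}

\begin{proof}
By \eqref{member}, $\tau^tM\notin\cG(\cS)$ means that there is a non-zero map $\tau^{t-1}M\to Y$,
where $Y$ is $C$ or a bristle. The image $U$ of such a map is regular, since $\tau^{t-1}M$ and $Y$
are. By right exactness, $M$ maps onto $\tau^{1-t}U$. Conversely, an epimorphism
$M\to\tau^{1-t}U$ yields a non-zero map $\tau^{t-1}M\to U$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{end}
Assume (i). To prove (iii) and (iv), we may assume by \ref{finite} that $\cS$ is finite. Then
(iii) follows from \ref{test} and \ref{regular}.

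For (iv), let $M$ be indecomposable. If $M$ is preprojective, then $\tau^tM=0$ for large $t$. If
$M$ is preinjective, (iii) applies. Let $M$ be regular and $\tau^tM\notin\cG(\cS)$. With $U$ as in
\ref{factor},
\[
 |M|\ \ge\ |\tau^{1-t}U|\ \ge\ \delta(\tau^{1-t}U)\ =\ \rho^{2t-2}\delta(U).
\]
Only finitely many numbers $\delta(U)$ occur, and all are positive. So $t$ is bounded.

Clearly (iii) implies (ii), and (iv) implies (v).

Finally, assume that (i) fails, and let $M\in\cG(\cS)$ have dimension vector $(a,b)$. If $\cS$ is
not connected, \ref{count} applied to $L,L'$ gives $a\ge nb$. If $|\cS|\le n+1$, then \ref{count}
applied to $n+1$ one-dimensional subspaces gives $na\ge(n^2-1)b$. In both cases $a\ge(n-1/n)\,b$.
This inequality fails for $I_3$, which is saturated. It also fails for every non-zero regular
module, where $a<\rho b$. So neither (ii) nor (v) holds. \hfill$\square$

\section{The number $t(M)$}\label{length}

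Let $\cS$ be a finite set satisfying (i), and write $p=p(\cS)$. Splitting off one element shows
that $p\ge2$.

\subsection{}\label{kneser}
{\it The largest $u_1$ such that $C$ has a submodule with dimension vector $(u_1,1)$ is $p-1$, and
$p\le n$.}
\medskip

The second half of the proof is a small case of the linear version of Kneser's theorem, see
\cite{MZ}.

\begin{proof}
The unital subalgebras $W$ of $k^\cS$ are the algebras of functions which are constant on the
blocks $\cT_j$ of a partition. Here $\dim W$ is the number of blocks and
$\dim VW=\sum_j\rk\cT_j$. For a partition as in the definition of $p$, we have $\dim VW=n+1$ by
\ref{key}(1). This gives a submodule with dimension vector $(p-1,1)$. It is a proper submodule, so
$p\le n$ by \ref{key}(2).

Conversely, let $Z\supset V$ have dimension $n+1$, and let $W=\{w: Vw\subseteq Z\}$. We have to
show that $\dim W\le p$, and may assume $\dim W\ge3$. For $w\in W$, let $\varphi_w$ be the linear
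form $v\mapsto vw+V$ from $V$ to $Z/V\simeq k$. By \ref{key}(1), $\varphi_w=0$ only for constant
$w$. So for non-constant $w'\in W$ there are $w\in W$ and $v\in V$ with $\varphi_w(v)\ne0$ and
$\varphi_{w'}(v)=0$. Then $Z=V+kvw$ and $vw'\in V$. Hence
\[
 Zw'\subseteq Vw'+k\,(vw')w\subseteq Z .
\]
It follows that $W$ is a subalgebra. Since $\dim VW\le n+1$, we get $\dim W\le p$.
\end{proof}

\subsection{Proof of Theorem A}
By \eqref{cox} and induction on $t\ge2$, a regular module $U$ with dimension vector $(u_1,u_2)$
satisfies
\[
 |\tau^{1-t}U|=c_{2t-2}u_2-c_{2t-3}u_1=c_{2t-3}\,(ru_2-u_1),
\]
where $r=c_{2t-2}/c_{2t-3}$. Note that $n-1<r<n$. By \ref{factor}, the shortest regular modules $M$
with $\tau^tM\notin\cG(\cS)$ are found by minimizing $ru_2-u_1$ over the bristles and the non-zero
regular submodules of $C$.

For $u_2=1$ the minimum is $r-(p-1)\le r-1$, by \ref{kneser}. Indeed, a submodule with dimension
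vector $(p-1,1)$ has no summand $S(1)$, so it is indecomposable, and it is regular by
\ref{defect}.

If $u_2\ge2$ and $U\ne C$, then \ref{key}(2) gives
$ru_2-u_1\ge(r-1)u_2-n+2\ge2r-n>r-1$.

For $U=C$ the value is $(r-1)(s-n)-n+1$. If $s\ge n+3$, this is at least $3r-n-2>r-1$. If $s=n+2$,
it is $2r-n-1$, which lies strictly between $r-2$ and $r-1$.

So the minimum is $2r-n-1$ if $s=n+2$ and $p=2$, and it is $r-(p-1)$ otherwise. This gives the
stated number, which is smaller than $c_{2t-2}$. The other indecomposable modules do not lower it:
the preinjective ones lie in $\cG(\cS)$, and $\tau^tP_j\ne0$ forces $|P_j|\ge c_{2t}$.

Finally, $c_{j+1}>\rho c_j>2c_j$ and $\rho^j\le c_j<\rho^{j+1}$. Hence
\[
 \rho^{2t-4}\le c_{2t-4}<c_{2t-3}-c_{2t-4}=c_{2t-2}-(n-1)c_{2t-3}\le\ell_\cS(t)<\rho^{2t-1}.
 \eqno\square
\]

\section{The dimension vectors}\label{dimvec}

In this section $k$ is algebraically closed. We need a formula of Lov\'asz \cite{L} for general
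hyperplane sections of a family of subspaces, in the version for higher codimension given by Raz
and Wigderson \cite{RW}. We include a proof which is valid in every characteristic.

\subsection{Lemma}\label{lovasz}
{\it Let $F_1,\dots,F_s$ be subspaces of a vector space $F$, each of dimension at least $d\ge1$.
For a general linear map $\varphi\colon F\to k^d$,
\[
 \dim\sum_i(F_i\cap\Ker\varphi)\ \ge\ \min\ \sum_j\Bigl(\dim\sum_{i\in\cT_j}F_i-d\Bigr),
\]
where the minimum is taken over all partitions of $\{1,\dots,s\}$ into blocks $\cT_j$.}

\begin{proof}
We use induction on $s$ and may assume that $F=\sum F_i$. Put $K_i=F_i\cap\Ker\varphi$ and
$K=\sum K_i$. Consider the linear equations
\[
 \psi|_{F_i}=\gamma_i\varphi|_{F_i}\qquad(1\le i\le s)
\]
in the unknowns $\psi\in F^*$ and $\gamma_i\in(k^d)^*$. Choose $\varphi$ such that this system has
maximal rank, $\varphi(F_i)=k^d$ for all $i$, and the lemma holds for all proper subfamilies. The
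forms $\psi$ which occur in solutions are exactly those which vanish on $K$.

If every solution has $\gamma_1=\dots=\gamma_s$, then $K=\Ker\varphi$, and the partition with one
block gives the claim.

Otherwise, fix a solution for which the level sets $\cT_1,\dots,\cT_p$ of $i\mapsto\gamma_i$ number
at least two. Since the rank is maximal, the solutions form a vector bundle near $\varphi$. So our
solution deforms to first order in any direction $\varphi'\colon F\to k^d$. That is, there are
$\psi'$ and $\gamma_i'$ with $\psi'|_{F_i}=(\gamma_i'\varphi+\gamma_i\varphi')|_{F_i}$.

Let $f_i\in K_i$ with $\sum f_i=0$. Applying $\psi'$ gives $\sum\gamma_i\varphi'(f_i)=0$. This
holds for all $\varphi'$, so $\sum\gamma_i(x)f_i=0$ for all $x\in k^d$. Choose $x$ such that
different forms $\gamma_i$ take different values at $x$. Iterating, we get
$\sum\gamma_i(x)^mf_i=0$ for all $m\ge0$, and therefore $\sum_{i\in\cT_j}f_i=0$ for each $j$. Thus
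$K$ is the direct sum of the spaces $\sum_{i\in\cT_j}K_i$, and induction applies.
\end{proof}

\subsection{Proof of Theorem B}
Let $M$ have dimension vector $(a,b)$ with $a<nb$. Put $F=V^*\otimes M_2$, and let
$\varphi\colon F\to k^d$ be the cokernel of the structure map $M_1\to F$, so that $d\ge nb-a\ge1$.
By \eqref{homext}, $M$ is saturated if and only if
\[
 \varphi_\lambda=\varphi(\lambda\otimes-)\colon M_2\to k^d
\]
is surjective for all $\lambda\ne0$. For $d\le b$, the non-surjective maps $M_2\to k^d$ form a
closed cone of codimension $b-d+1$. So saturation requires $n\le b-d+1$. Conversely, if
$n\le b-d+1$, then a general $\varphi$ has all $\varphi_\lambda$ surjective.

It follows that a saturated module with $a<nb$ satisfies $a\ge(n-1)(b+1)$. Together with
\ref{count}, this shows that the two conditions are necessary.

Now assume that they hold. If $a\ge nb$, then $I_1^b\oplus S(1)^{a-nb}$ lies in $\cG(\cS)$.
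Otherwise put $d=nb-a$, so that $1\le d\le b-n+1$. Take a general map
$\varphi\colon V^*\otimes k^b\to k^d$ and let $M=(\Ker\varphi,k^b)$. This module is saturated. By
\eqref{homext}, the trace of $\cS$ at the vertex $1$ is the sum of the spaces
$(\lambda\otimes k^b)\cap\Ker\varphi$ with $\lambda\in\cS$. By \ref{lovasz}, it is all of $M_1$
provided that
\[
 b\sum_{j=1}^p\rk\cT_j-pd\ \ge\ a
\]
for every partition of $\cS$. For $p=1$ this is an equality. For $p\ge2$ it reads
$(p-1)a\ge b\sum_j(n-\rk\cT_j)$, which holds since $a\ge\mu(\cS)b$. Thus $M\in\cG(\cS)$.

Finally, the conditions \eqref{member} are open in $\Rep(a,b)$, by semicontinuity and because
$\cB$ is a projective variety. \hfill$\square$

\section{Further considerations: arbitrary wild quivers}\label{quivers}

In this section $Q$ is a connected wild acyclic quiver. We prove Theorem C.

\subsection{}
{\it Condition {\rm(iv)} implies {\rm(iii)}, and {\rm(iii)} implies that $Q$ is a star.}

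\begin{proof}
The second assertion rests on the observation \cite[(B.2)]{R} about socles. We first show that
$Q$ is a star whenever $\cS$ generates all preinjective modules.

Paths of length $2$ annihilate every module generated by bristles. Since the injective modules are
generated, there are no such paths, and each vertex is a sink or a source. Let $M$ be
indecomposable, not simple, and generated by bristles. For a sink $y$, let $M^y$ be the trace of
the bristles with socle $S(y)$. At the sources, $M^y$ is killed by all arrows which do not end in
$y$. As $M$ has no simple submodule at a source, the sum $M=\sum_yM^y$ is direct. So $M$ has only
one sink in its support.

If $Q$ had two sinks, some source $z$ would have arrows to two different sinks $y$. For both of
them $\Hom(S(y),\tau S(z))\simeq D\Ext^1(S(z),S(y))\ne0$. Hence the preinjective module
$\tau S(z)$ would not be generated by bristles. So $Q$ is a star.

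Now assume (iv). Then only finitely many indecomposable preinjective modules are not generated by
$\cS$. If there are any, choose one, $J$, with no other such module among its predecessors in the
preinjective component. The middle term of the Auslander--Reiten sequence ending in $J$ is
generated by $\cS$ and maps onto $J$, a contradiction. So all preinjective modules are generated,
and $Q$ is a star. They are saturated by \ref{star} below.
\end{proof}

\subsection{}\label{star}
Let $Q$ be a star and $\nu^2=\sum_in_i^2$. Since $Q$ is wild, $\nu^2\ge5$. In the rest of this
section $\rho$ is the larger root of $x^2-\nu x+1$. Then
\[
 \nu^2-2<\rho^2+1<\nu^2-1 .
\]
For a module $M$ put $a=\nu^{-1}\sum_in_i\dim M_i$ and $b=\dim M_\omega$. The functor $\tau^{-1}$
replaces each $d_i=\dim M_i$ by $d_i'=n_ib-d_i$, and $b$ by $\sum n_id_i'-b$. So \eqref{cox} holds
with $\nu$ in place of $n$, and the proof of \ref{defect} applies to $\delta=b-a/\rho$. Thus an
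indecomposable module supported on $\{i,\omega\}$, with dimensions $u_1$ and $u_2$ there, is
preinjective if and only if
\begin{equation}\label{crit}
 n_iu_1>(\rho^2+1)\,u_2 .
\end{equation}
Since $\nu^2-2\ge n_i$, no bristle is preinjective. Hence the preinjective modules are saturated.
For $(u_1,u_2)=(n_i,1)$, condition \eqref{crit} means $\nu^2\le n_i^2+1$. This says that at most
one arrow does not start in $i$.

\subsection{Proof of Theorem C}
Only the bristles in $\cS_i$ contribute to the trace of $\cS$ at the vertex $i$. If $n_i=1$, the
only bristle with top $S(i)$ is $P(i)$. It is needed to generate $S(i)$, and its trace in any $M$
contains $M_i$. If $n_i\ge2$ and $\cS_i$ is finite of rank $n_i$, let $C_i=C(\cS_i)$, regarded as a
$kQ$-module. The proof of \ref{test} applies with $P(i)$ in place of $P(1)$. In particular, for $J$
preinjective, the trace of $\cS_i$ contains $(\tau J)_i$ if and only if $\Hom(J,C_i)=0$.

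Assume (iii), and let $n_i\ge2$. Since $I(\omega)$ is generated, $\cS_i$ has rank $n_i$. Since
$\tau S(i)$ is generated by finitely many members of $\cS$, \ref{key}(1) shows that a finite subset
of $\cS_i$ is connected. So $\cS_i$ is connected, and $|\cS_i|\ge n_i+1$. If equality holds, then
$C_i$ has dimensions $(n_i,1)$ and is indecomposable. It cannot be preinjective, so by \ref{star}
at least two arrows do not start in $i$. Thus the stated conditions are necessary.

Conversely, assume these conditions. By \ref{finite} we may take $\cS$ to be finite. Suppose that
some $C_i$ has an indecomposable preinjective submodule $U$. By \ref{key}, $u_2\ge1$ and
$u_1\le u_2+n_i-1$. If $u_2\ge2$, then
\[
 n_iu_1/u_2\le n_i(n_i+1)/2\le\max\{3,\ n_i^2-2\}\le\nu^2-2,
\]
contrary to \eqref{crit}. If $u_2=1$, then \eqref{crit} gives $n_iu_1>n_i^2-2\ge n_i(n_i-1)$. So
$u_1=n_i$, and \ref{key}(2) gives $U=C_i$ and $|\cS_i|=n_i+1$. By \ref{star}, the third condition
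excludes this. Hence no $C_i$ has a preinjective summand, and (iii) follows.

For (iv) it remains to treat a regular module $M$. If $\tau^tM\notin\cG(\cS)$, there is a non-zero
map from $\tau^{t-1}M$ to a bristle or to some $C_i$. Its image $U$ is regular and of bounded
length. As in \ref{end}, $|M|\ge\rho^{2t-2}\delta(U)$, and this bounds $t$. \hfill$\square$

\appendix
\section{Regular modules which generate all preinjective modules}

We return to $K(n)$, with $k$ algebraically closed, and prove Theorem D. Two published results are
used. By Kac \cite{Ka}, if $r\ge3$ and $x^2+y^2-rxy<0$, then a general $K(r)$-module with dimension
vector $(x,y)$ has endomorphism ring $k$. In particular it is regular. By Schofield
\cite[Theorem 6.1]{S}, its non-zero proper submodules then have dimension vectors $(x',y')$ with
$xy'>x'y$.

Let $X$ be regular with dimension vector $(a,b)$. Identify $X^a$ with
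$(\End_k X_1,\Hom_k(X_1,X_2))$, and let $u\colon P(1)\to X^a$ send the generator to the identity of
$X_1$. The $a$ components of $u$ form a basis of $\Hom(P(1),X)$. If $X$ is faithful, then $u$ is
injective, and \ref{test} applies to its cokernel $C$. This module has dimension vector
$(a^2-1,ab-n)$.

\subsection{Proof of (1)}
A module which generates the injective modules is faithful. The module $C$ is not zero, since
$P(1)$ is not regular. By \ref{test} and \ref{defect}, $\delta(C)>0$. This is the inequality.
\hfill$\square$

\subsection{Proof of (2)}
The inequality gives $ab>n$, and it fails for $(a,b)=(2,2)$. So $b\ge3$.

Let $X$ be general. A basis of $X_2^*$ turns the action of $V$ into $b$ linear maps $V\to X_1^*$.
These form a general $K(b)$-module with dimension vector $(n,a)$. From $a^2-1<n(ab-n)$ we get
$n^2+a^2-bna\le0$, and equality is impossible for $b\ge3$. By Kac's theorem this $K(b)$-module has
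only scalar endomorphisms. Hence $V$ embeds into $\Hom_k(X_1,X_2)$, and only scalars
$w\in\End_kX_1$ satisfy $Vw\subseteq V$. So $X$ is faithful, and $S(1)$ is not a submodule of $C$.

Next, \ref{key}(2) holds for $C$. Indeed, the preimage $\widetilde U\subseteq X^a$ of a submodule
$U$ has a filtration whose $a$ factors are submodules of $X$. By Schofield's theorem and $a\le b$,
each factor $Y$ has $\dim Y_1\le\dim Y_2$, with equality only if $Y$ is $0$ or $X$. This gives the
inequality. As $\dim\Hom(\widetilde U,X)\ge a$ and $\End X=k$, equality forces all $a$ factors to
be $X$.

As in \ref{regular}, an indecomposable preinjective submodule of $C$ would therefore be $C$
itself. This is excluded by $\delta(C)>0$. Now apply \ref{test}. \hfill$\square$

\subsection{The smallest length}
By (1), we must have $ab\ge n+1$, and $a^2=b^2=n+1$ is impossible since $\rho<n$. Thus
$(a+b)^2>4(n+1)$.

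Conversely, let $\ell=\lfloor2\sqrt{n+1}\rfloor+1\ge5$, and put $a=\lfloor\ell/2\rfloor$,
$b=\ell-a$. Then $N(a,b)>0$ and $d=ab-n\ge1$. If $d=1$, then $a<b$, so $a^2-1\le n-1<\rho$. If
$d\ge2$, then $a^2-1\le n-1+d<\rho d$. In both cases (2) applies. \hfill$\square$

\subsection{}\label{extremal}
We turn to (3). Fix a regular module $X$ with dimension vector $(a,b)$, and write
$h(T)=\dim\Hom(T,X)$.
\medskip

{\it Suppose that $X$ does not generate all preinjective modules. Then there is a module $T$,
generated by $T_1$ and not preinjective, such that $\End T=k$, the number $m=h(T)$ exceeds
$a\,\delta(T)/\rho$, and the evaluation map $T^m\to X$ is injective at the vertex $1$.}

\begin{proof}
Let $\cF$ be the class of modules $T$ which are generated by $T_1$ and have no preinjective
summand. Then $\delta>0$ on the non-zero modules in $\cF$.

Let $T\in\cF$, and let $f\colon T\to Y$ be a map to a module without preinjective summands. Let
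$K(f)\subseteq T$ be the submodule generated by the kernel of $f$ at the vertex $1$. Both $K(f)$
and $T/K(f)$ belong to $\cF$: a preinjective submodule of $T/K(f)$ maps to zero in $Y$, so it is
zero at the vertex $1$ and hence zero. Moreover
\begin{equation}\label{sub}
 h(T)\le h(K(f))+h(T/K(f)),\qquad\delta(T)=\delta(K(f))+\delta(T/K(f)).
\end{equation}

Let $\theta$ be the maximum of $h/\delta$ on the non-zero $T\in\cF$ with $\dim T_1\le a$; only
finitely many values occur. Apply \eqref{sub} to non-zero maps $T\to X$ and use induction on
$\dim T_1$. This gives $h\le\theta\delta$ on all of $\cF$.

We claim that $\theta>a/\rho$. If $u$ is not injective, let $U$ be its image. Otherwise, by
\ref{test}, $C$ has a non-zero preinjective summand; let $U\subseteq X^a$ be its preimage. In both
cases $U\in\cF$, $h(U)\ge a$ and $\delta(U)<\delta(P(1))=\rho$. The claim follows.

Call a non-zero module in $\cF$ {\it extremal} if it satisfies $h=\theta\delta$. If $T$ is
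extremal, then by \eqref{sub} each of $K(f)$ and $T/K(f)$ is zero or extremal. Choose an extremal
$T$ with $\dim T_1$ minimal and, subject to this, with $\dim T_2$ maximal. A non-zero endomorphism
$f$ of $T$ has $K(f)=0$ by minimality, so it is surjective. Hence $\End T=k$.

Let $f_1,\dots,f_m$ be a basis of $\Hom(T,X)$. Suppose that $f=(f_1,\dots,f_r)\colon T^r\to X$ is
not injective at the vertex $1$, with $r$ minimal. Then $K(f)$ is extremal, and the last projection
$K(f)\to T$ is injective at the vertex $1$. By the minimality of $\dim T_1$ it is surjective. By
the maximality of $\dim T_2$ it is then an isomorphism. Since $\End T=k$, the inclusion
$T\simeq K(f)\subseteq T^r$ is given by scalars, and these form a linear relation between
$f_1,\dots,f_r$. This is a contradiction.
\end{proof}

\subsection{}\label{BN}
{\it Let $X$ be general. Let $T$ be generated by $T_1$, with $\End T=k$ and dimension vector
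$t=(t_1,t_2)$. If $m\ge1$ and some map $T^m\to X$ is injective at the vertex $1$, then}
\[
 m\,\bigl(m-\langle t,(a,b)\rangle\bigr)\le N(t)+1 .
\]

\begin{proof}
Only finitely many pairs $(t,m)$ are possible, since $mt_1\le a$ and $t_2\le nt_1$. Fix one. Let
$\mathcal Z$ be the variety of triples $(T,f,X)$, where $T\in\Rep(t)$ has $\End T=k$,
$X\in\Rep(a,b)$, and $f\colon T^m\to X$ is a homomorphism which is injective at the vertex $1$.
Given $T$ and the two linear maps which make up $f$, the arrows of $X$ are prescribed on a subspace
of dimension $mt_1$ and are otherwise arbitrary. So
\[
 \dim\mathcal Z=nt_1t_2+m(t_1a+t_2b)+nb(a-mt_1)=nab+nt_1t_2+m\langle t,(a,b)\rangle .
\]
The group $\mathrm{GL}_{t_1}\times\mathrm{GL}_{t_2}\times\mathrm{GL}_m$ acts on the fibres of
$\mathcal Z\to\Rep(a,b)$, with one-dimensional stabilizers. If this map is dominant, then
$t_1^2+t_2^2+m^2-1\le nt_1t_2+m\langle t,(a,b)\rangle$, which is the assertion. A general $X$ lies
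outside the images of those maps which are not dominant.
\end{proof}

\subsection{Proof of (3)}
We first note that {\it $N(x,y)>0$ implies $N(x,y)\ge n-2$.} The substitutions
$(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(x,nx-y)$ preserve $N$ and positivity. So we may assume
$0<x\le y\le nx/2$, and then $N(x,y)\ge(n-2)x^2$. This also shows that a bound on $N$ leaves only
finitely many orbits.

Let $X$ be general, and suppose that it does not generate all preinjective modules. Take $T$ and
$m$ as in \ref{extremal}, and let $e=\dim\Ext^1(T,X)$. A direct calculation gives
\[
 m-e=\langle t,(a,b)\rangle=a\,\delta(T)/\rho-\delta(X)\,(nt_1-t_2).
\]
Since $m>a\,\delta(T)/\rho$, we get $e>\delta(X)(nt_1-t_2)\ge0$. So $T$ is not preprojective.
Hence $T$ is regular and $N(t)\ge n-2$.

Put $\kappa=(1-\rho^{-2})^{-1}$. For a regular dimension vector $(x,y)$,
\[
 x=\kappa(\varepsilon+\delta/\rho)>\kappa\varepsilon,\qquad
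 nx-y=\kappa(\rho\varepsilon+\delta/\rho^2)>\kappa\rho\varepsilon .
\]
Using $N=\rho\,\delta\varepsilon$ and $\rho^2/\kappa^2=n^2-4$, we obtain
\[
 me>\frac{a\,\delta(X)}{\rho}\;\delta(T)(nt_1-t_2)>\frac{N(a,b)\,N(t)}{n^2-4}
 \ge\frac{n-1}{n-2}\,N(t)\ge N(t)+1 .
\]
This contradicts \ref{BN}. \hfill$\square$

\subsection{Example}\label{example}
{\it Let $k=\mathbb C$, $n=5$ and $(a,b)=(12,3)$. Then $N(a,b)=n^2+n-3$, and the inequality in
{\rm(1)} holds. But a general module with this dimension vector does not generate $I_3$.}

\begin{proof}
We have $N=27$ and $143<31\rho$. A general module has the form $X=(\Ker\varphi,k^3)$ for a general
map $\varphi\colon V^*\otimes k^3\to k^3$. The maps $\varphi_\lambda$ form a general $\mathbb P^4$
in the space $\mathbb P^8$ of $3\times3$ matrices. The matrices of rank one form a variety of
dimension $4$ and degree $6$. By the general position theorem \cite[III.1]{ACGH}, our $\mathbb P^4$
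meets it in six points $\lambda_1,\dots,\lambda_6$ in linearly general position. After scaling,
their only linear relation is $\sum\lambda_i=0$.

Suppose that $\sum\lambda_i\otimes x_i=0$ with $x_i\in\Ker\varphi_{\lambda_i}$. Then the $x_i$ are
all equal. Their common value is killed by every $\varphi_\lambda$, so it is zero. Hence the six
planes $\lambda_i\otimes\Ker\varphi_{\lambda_i}$ span the $12$-dimensional space $X_1$. Thus $X$ is
generated by $n+1$ bristles, and by the Main Theorem it does not generate $I_3$.
\end{proof}

\end{document}
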